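# Arbitrary Hole Configurations and a Sharp Density Bound in the Calogero–Sutherland Collective-Field Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Bogomol'nyi equation of the Calogero–Sutherland collective-field model with any number of holes at prescribed real or complex positions. For statistical parameter $\lambda<1$, every finite set of positions determines exactly one configuration. For $\lambda>1$ the same holds if and only if no position is real. These configurations are precisely the multi-soliton states. For $\lambda<1$ we also allow infinitely many holes, with no periodicity or separation assumed. There is a unique solution if their Beurling–Malliavin density is below $\lambda\rho_0/(1-\lambda)$, and none if it is above.

---

The Calogero–Sutherland model [1] is a solvable realization of fractional statistics in one dimension, and its collective field supports solitons. Andrić, Bardek and Jonke [2] obtained one static hole from a Bogomol'nyi equation with a point source. They also found single moving holes and lumps by inserting a rational ansatz into the equations of motion. The lumps and periodic waves were found independently by Polychronakos [3]. Equidistant holes and other periodic arrays followed [4,5].

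The equations of motion are now known to be gauge equivalent to an integrable nonlocal Schrödinger equation [6–8]. Its $N$-soliton solutions are known explicitly [7,9], and for $\lambda>1$ Sun [10] has recently parametrized them by action–angle variables. Abanov, Gromov and Kulkarni [11] showed, for a trapped system, that first-order equations with sources at complex points are compatible with the dynamics. There the sources determine the density only implicitly. Related nonlocal Liouville equations with finite total mass are studied in [12]. To our knowledge, it has not been determined which sets of holes can be placed in the fluid, or whether they fix its state.

In this Letter we answer both questions. The answers are counterparts of Taubes' theorem [13] and Bradlow's bound [14] for planar vortices. The main new results concern $\lambda<1$, in particular the threshold for infinitely many holes. The case $\lambda>1$ turns out to be a half-plane form of Heins' theorem on prescribed critical points [15], which Ivrii extended to inner functions [16]. Our finite existence proof adapts Heins' continuity method. The $N$-soliton formulae are not new, and we derive them in order to identify our configurations.

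The Calogero Hamiltonian is
$$H=\frac12\sum_i p_i^2+\frac{\lambda(\lambda-1)}2\sum_{i\ne j}\frac1{(x_i-x_j)^2},\tag{1}$$
where we take $\lambda>0$, $\lambda\neq1$. In terms of the density $\rho$ and its conjugate momentum $\Pi$, the leading collective-field Hamiltonian is [2]
$$H=\frac12\int\rho\,(\Pi')^2dx+\frac18\int\rho\left[(\lambda-1)\frac{\rho'}\rho+2\lambda\,{\rm p.v.}\!\int\frac{\rho(y)\,dy}{x-y}\right]^2dx .\tag{2}$$
Let $\rho_0$ be the density of the undisturbed fluid and $c=\pi\lambda\rho_0$ its sound velocity. We measure lengths in units of $\ell=|1-\lambda|/2c$ and times in units of $\ell/c$. Put
$$s={\rm sgn}(1-\lambda),\qquad n=\rho/\rho_0,\qquad \varphi=\sqrt n\,e^{i\Pi/|1-\lambda|}.$$
Let $\mathcal Hf=\pi^{-1}{\rm p.v.}\!\int f(y)(x-y)^{-1}dy$, with $\mathcal H1=0$, and let $\Lambda=\mathcal H\partial_x=(-\partial_x^2)^{1/2}$. Then
$$H=|1-\lambda|\rho_0c\,\mathcal E,\qquad \mathcal E=\int\Big|\varphi'-\frac s2(\mathcal Hn)\varphi\Big|^2dx,\tag{3}$$
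and the equations of motion combine into
$$i\varphi_t=-\varphi''+s(\Lambda n)\varphi+\tfrac14(n^2-1)\varphi .\tag{4}$$

The Bogomol'nyi equation with sources at $X_1,\dots,X_N\in\mathbb C$, repetitions allowed, is
$$\varphi'-\frac s2(\mathcal Hn)\varphi=\frac{P'}P\,\varphi,\qquad P(x)=\prod_j(x-X_j).\tag{5}$$
For $\lambda<1$ it corresponds to the prefactor $\prod_{i,j}(x_i-X_j)^{1-\lambda}$ in the wave function. The equation solved in [2] is the case $N=1$, $X_1=0$.

The phase of $\varphi$ is that of $P$, up to a constant. The remaining condition is $w'=s\mathcal H(n-1)$ for $w=\ln(n/|P|^2)$. Let $L$ be the space of real functions integrable against $dx/(1+x^2)$, on which $\Lambda$ acts by duality. If $n-1$ is square integrable, so is $w'$. Hence $w\in L$, and applying $\mathcal H$ gives
$$\Lambda u+s(e^u-1)+2\pi\mu=0,\qquad u=\ln n,\qquad \mu=\sum_jp_{X_j}.\tag{6}$$
Here $p_X(x)=|{\rm Im}X|/\pi|x-X|^2$ for nonreal $X$, and $p_X=\delta(x-X)$ for real $X$. We have used $\Lambda\ln|x-X|^2=-2\pi p_X$.

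We take (6) as the Bogomol'nyi equation also for an infinite sequence $X=(X_j)$. We then assume $|X_j|\to\infty$ and $\sum_j|{\rm Im}X_j|/(1+|X_j|^2)<\infty$, without which $\mu$ diverges. By a *solution* we mean $u\in L$ satisfying (6) as a distribution, with $n=e^u$ bounded. For $\lambda>1$ we also require $n\to1$ at infinity, which excludes the static periodic waves of [3].

To state the results we need the Beurling–Malliavin density $d(X)$. A family of disjoint intervals $I_k$ is *long* if $\sum_k|I_k|^2/(1+{\rm dist}(0,I_k)^2)=\infty$. For real $X$,
$$d(X)=\sup\{a:\ \#(X\cap I_k)\ge a|I_k|\ \text{for all }I_k\text{ in some long family}\}.\tag{7}$$
For complex $X$ one first replaces $X_j$ by $1/{\rm Re}(1/X_j)$ and drops the points with ${\rm Re}X_j=0$.

**(A)** *Let $X$ be finite. For $\lambda<1$, Eq. (6) has exactly one solution. For $\lambda>1$ it has exactly one solution if no $X_j$ is real, and none otherwise. The solution is $\varphi=P/|Q|$, where $Q=\prod_{j=1}^N(x-x_j+ib_j)$ with $x_j$ real and $b_j>0$, and*
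$$n(x)=1-s\sum_j\frac{2b_j}{(x-x_j)^2+b_j^2}.\tag{8}$$

**(B)** *Let $\lambda<1$ and let $X$ be infinite. The densities $n_N$ belonging to the first $N$ holes decrease to a limit $n_\infty$.*

- *If $d(X)<1/2\pi$, then $\ln n_\infty$ is the unique solution of (6).*
- *If $d(X)>1/2\pi$, then (6) has no solution, and $n_\infty\equiv0$.*
- *At $d(X)=1/2\pi$ both existence and nonexistence occur.*

*Whenever $n_\infty\not\equiv0$, it is a convergent sum of the form (8) with all $b_j\ge2$, and it is the initial density of a smooth solution of (4) defined for all times.*

In the original units the critical density is $1/2\pi\ell=\lambda\rho_0/(1-\lambda)$.

We begin with some function theory. For $u\in L$ let $\hat u(z)$, $z=x+iy$, be its Poisson extension to both half-planes. Then
$$\Delta\hat u=-2(\Lambda u)(x)\,\delta(y).\tag{9}$$
Suppose $u$ solves (6). Subtract from $\hat u$ the terms $\ln|z-X_j|^2$ of the nearby real $X_j$. What remains is locally the potential of a bounded line density, and so is continuous. Thus $n$ is continuous and vanishes only at the real $X_j$.

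Let $\mathcal C$ be the Cartwright class of nonzero entire functions $f$ of exponential type with $\ln|f|\in L$. Put $g(z,Y)=\ln|(z-Y)/(z-\bar Y)|$ if $z$ and $Y$ lie in the same open half-plane, and $g=0$ otherwise. If $f\in\mathcal C$ has type $\sigma$ and zeros $Y_k$, then in the two half-planes [17]
$$\ln|f(z)|=\sigma_\pm|y|+\widehat{\ln|f|}(z)+\sum_kg(z,Y_k),\qquad\sigma_\pm\le\sigma .$$
Since $\Delta g=2\pi\delta_Y-2\pi p_Y\,\delta(y)$, it follows that
$$\Lambda\ln|f|^2=\sigma_++\sigma_--2\pi\sum_kp_{Y_k}.\tag{10}$$

Conversely, let $w\in L$ satisfy $\Lambda w=1-2\pi\sum_kp_{Y_k}$. Then $\frac12\hat w+\frac12|y|+\sum_kg(z,Y_k)$ has Laplacian $2\pi\sum_k\delta_{Y_k}$, so it equals $\ln|f|$ for an entire $f$ with zeros $Y_k$. This $f$ is of bounded type in both half-planes. By Krein's theorem [17], it belongs to $\mathcal C$ and has type $1/2$.

We use the Beurling–Malliavin theorems [18] in the following form. *The infimum of the types of functions in $\mathcal C$ that vanish on $X$, counting multiplicities, is $\pi d(X)$. The infimum is unchanged if the functions are required to be bounded on the real axis.*

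Let us now prove uniqueness for $\lambda<1$. Call $v\in L$ a *subsolution with margin* $\epsilon\ge0$ if $e^v$ is bounded and continuous, has a discrete zero set, and
$$\Lambda v+e^v+2\pi\mu\le1-\epsilon .\tag{11}$$
Suppose $f\in\mathcal C$ is bounded on the real axis, vanishes on $X$, and has type below $1/2$. By (10), $\ln|Cf|^2$ is then a subsolution with positive margin for small $C>0$. Such an $f$ exists whenever $d(X)<1/2\pi$. For finite $X$ we can simply take $f=P(x)(x^{-1}\sin\eta x)^N$ with $N\eta<1/2$.

The key step is a comparison principle. *If some subsolution has positive margin, then every subsolution lies below every solution.*

Let $u$ be a solution, and first let $v$ have margin $\epsilon>0$. Put $W=\hat v-\hat u-\epsilon|y|$. By (6), (9) and (11),
$$\Delta W\ge2(e^v-e^u)\,\delta(y).$$
In particular $W+C|y|$ is subharmonic for large $C$, so $W$ is locally bounded above. Away from the discrete zeros of $e^ue^v$, the function $W$ is continuous. It is subharmonic on $\{W>0\}$, because $e^v>e^u$ at the real points of that set. Isolated points are removable, so $W_+=\max(W,0)$ is subharmonic in the whole plane.

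The average over $|z|<R$ of the Poisson extension of $|v-u|$ is at most
$$CR\int\frac{|v-u|}{R^2+t^2}\,dt=o(R).$$
The submean inequality therefore gives $W_+(z)=o(|z|)$. Also $(\hat v-\hat u)(iy)=o(|y|)$, so $W_+$ vanishes far out on the imaginary axis. The Phragmén–Lindelöf theorem in the left and right half-planes shows that $W_+$ is bounded. A bounded subharmonic function in the plane is constant, so $W_+=0$ and $v\le u$.

Now let $v$ be any subsolution and let $v_0$ have positive margin. By convexity of the exponential, $(1-\eta)v+\eta v_0$ has positive margin for $0<\eta<1$. Letting $\eta\to0$ proves the principle. Solutions are themselves subsolutions, so uniqueness follows for finite $X$ and for $d(X)<1/2\pi$.

For $\lambda>1$ we use a conformal map, as is customary for the nonlocal Liouville equation [12]. Let $X$ be finite and $u$ a solution. Let $B$ be the Blaschke product of the upper half-plane whose zeros are the nonreal $X_j$, reflected into that half-plane if necessary. With $\tilde u$ the harmonic conjugate of $\hat u$, define $\Psi$ for $y>0$ by
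$$\Psi'(z)=C\,e^{iz}B(z)\,e^{\hat u+i\tilde u},\qquad|C|=1.$$
This derivative is bounded. On the real axis its modulus is $n$. Apart from jumps of $2\pi$, its argument has derivative $1+2\pi\mu+\Lambda u=n$. With suitable constants we therefore have
$$\Psi(x)=\exp\Big(i\int_0^xn\Big).$$
Since $\Psi=O(|z|)$, the Phragmén–Lindelöf theorem gives $|\Psi|\le1$. By reflection $\Psi$ is analytic across the axis, and by Hopf's lemma $n=|\Psi'|>0$ there. Thus no $X_j$ is real, and $u$ is bounded.

It follows that $|\Psi'|$ is bounded below in some strip $0<y\le y_0$. The Schwarz–Pick inequality $2y|\Psi'|\le1-|\Psi|^2$ in this strip, the maximum principle above it, and the bound on $\Psi'$ show that $1-|\Psi|^2$ lies between two positive multiples of $\min(y,1)$.

Given two solutions, put $\tau_k=|\Psi_k'|/(1-|\Psi_k|^2)$ for $k=1,2$. Then $h=\ln(\tau_1/\tau_2)$ is smooth and bounded. It tends to zero at each real point, where $2y\tau_k\to1$. Moreover $\Delta h=4(\tau_1^2-\tau_2^2)$ has the sign of $h$. The positive and negative parts of $h$ are thus bounded subharmonic functions vanishing on the axis, so $h=0$.

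Hence $\Psi_2\circ\Psi_1^{-1}$ is a local isometry of the hyperbolic disc, and so a Möbius map. This gives
$$\frac{n_2}{n_1}=\frac{1-|\zeta|^2}{|1-\bar\zeta\,\Psi_1(x)|^2}$$
for some $|\zeta|<1$. Since $\Psi_1$ winds infinitely often and $n_2/n_1\to1$, we get $\zeta=0$.

We turn to existence for finite $X$, treating both signs of $s$ together. Let $\mathcal Q$ be the set of monic polynomials of degree $N$ with all zeros in the open lower half-plane. For $Q\in\mathcal Q$, the density (8) equals $|P/Q|^2$ exactly when
$$|P|^2=T[Q]:=|Q|^2+2s\,{\rm Im}(Q'\bar Q)\qquad\text{on }\mathbb R.\tag{12}$$
In that case $s\mathcal Hn=-2(\ln|Q|)'$, so $\varphi=P/|Q|$ solves (5) and $\ln n$ solves (6). For $s=1$, evaluating (8) at $x_j$ also gives $b_j\ge2$.

Let $\mathcal T$ be the convex open set of strictly positive monic real polynomials of degree $2N$. Each is of the form $|P|^2$. The set $\mathcal Q_+=\mathcal Q\cap T^{-1}(\mathcal T)$ is open, and it contains $(x+ib)^N$ for $b>2N$. By uniqueness, $T$ is injective on $\mathcal Q_+$. Both sets have real dimension $2N$, so $T(\mathcal Q_+)$ is open by invariance of domain.

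Suppose that $Q_m\in\mathcal Q_+$ and $T[Q_m]\to|P|^2$. The coefficients of $Q_m$ stay bounded. Otherwise a subsequence of $Q_m/\|Q_m\|$ would converge to a nonzero polynomial $Q$ with $|Q|^2=-2s\,{\rm Im}(Q'\bar Q)$, which is impossible by comparing degrees. So a subsequence of $Q_m$ converges to a monic $Q$ satisfying (12).

For $s=1$ this $Q$ lies in $\mathcal Q$, because $b_j\ge2$. For $s=-1$ it does so provided $P$ has no real zero, since by (12) a real zero of $Q$ is a zero of $P$. Thus $T(\mathcal Q_+)$ is also closed in $\mathcal T$, and so equals $\mathcal T$. For $s=1$, the same limit applied to $|P|^2+1/m$ covers polynomials $P$ with real zeros. This proves (A).

Let us now pass to infinitely many holes, with $s=1$, and write $u_N=\ln n_N$. A subsolution for a set of holes is a subsolution for each of its subsets. The comparison principle therefore gives $0\ge u_N\ge u_{N+1}$.

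If $\int u_N\,dx/(1+x^2)$ stays bounded, then $u_N$ converges in $L$ and the limit solves (6). This happens as soon as $X$ has a subsolution $v$, of any margin, because then $u_N\ge v$ for all $N$. In particular it happens for $d(X)<1/2\pi$.

Conversely, suppose that (6) has a solution $u$. We replace the fluid by point holes. Put $F(x)=(2\pi)^{-1}\int_0^xn$, which is strictly increasing, and let $t_k$ be the points where $F$ is an integer. The fractional part $\omega$ of $F$ is bounded, and
$$2\pi\omega'=n-2\pi\sum_k\delta(x-t_k).$$
The conjugate function $\tilde\omega$ of a bounded function belongs to $L$, and $\Lambda\tilde\omega=-\omega'$. Therefore
$$\Lambda(u-2\pi\tilde\omega)=1-2\pi\mu-2\pi\sum_k\delta(x-t_k).$$
By the converse of (10), some $f\in\mathcal C$ of type $1/2$ vanishes on $X$. The Beurling–Malliavin theorem gives $d(X)\le1/2\pi$.

To describe $n_\infty$ we need bounds independent of $N$. Let $Q^\#(z)=\overline{Q(\bar z)}$. Since $n\le1$, we have $|P/Q|\le1$ above the real axis and $|P/Q^\#|\le1$ below it. For $z=x-iy$ with $0\le y\le1$, the inequality $b_j\ge2$ gives
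$$\Big|\frac{Q^\#}Q\Big|^2=\prod_j\Big(1+\frac{4yb_j}{(x-x_j)^2+(b_j-y)^2}\Big)\le e^{8y(1-n(x))}\le e^8.\tag{13}$$
So $P/Q$ and $Q^\#/Q$ are bounded by $e^4$ for ${\rm Im}\,z\ge-1$. Likewise $\varphi=P/\sqrt{QQ^\#}$ is analytic and bounded by $e^2$ for $|{\rm Im}\,z|\le1$.

If (6) has no solution, then $\int u_N\,dx/(1+x^2)\to-\infty$. Hence $|P_N/Q_N|^2\le e^{\hat u_N}\to0$ in the upper half-plane. By (13) and Vitali's theorem the convergence extends to the real axis, so $n_\infty\equiv0$.

Suppose instead that $n_\infty\not\equiv0$, so that $u=\ln n_\infty$ is a solution. Let $\Theta_N$ be $Q_N^\#/Q_N$, normalized by $\Theta_N(0)=1$. On the real axis $\Theta_N=\exp(i\int_0^x(1-n_N))$. By (13) these functions converge to an inner function $\Theta$ that is analytic across the axis and has no zeros with $0<{\rm Im}\,z<2$. Up to a constant, such a function is $e^{i\alpha z}$ times a Blaschke product, with $\alpha\ge0$. Differentiating its argument gives
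$$1-n_\infty=\alpha+\sum_j\frac{2b_j}{(x-x_j)^2+b_j^2},\qquad b_j\ge2.$$

To see that $\alpha=0$, note that $\Theta_N+i\Theta_N'$ is a unimodular multiple of $P_NP_N^\#/Q_N^2$. In the limit,
$$\ln|\Theta+i\Theta'|=\hat u+\ln|B|,$$
where $B$ is again the Blaschke product of the reflected nonreal $X_j$. The right-hand side is $o(y)$ along some sequence $z=iy\to i\infty$. By Cauchy's estimate the left-hand side is at most $C-\alpha y$. Hence $\alpha=0$, which proves (8) for $n_\infty$.

Two examples settle the statement about the critical density. For $X=2\pi\mathbb Z$, a solution would give $\Lambda w=-n$ for $w=u-\ln\sin^2(x/2)$, by (10). Then $\hat w$ would be a nonconstant subharmonic function in the plane. It lies below $C+|y|-\ln|\sin(z/2)|^2$, whose averages over unit discs are uniformly bounded. So $\hat w$ would be bounded above, a contradiction.

Now remove the two holes at $0$ and $2\pi$, which leaves $d(X)$ unchanged, and put
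$$f=\frac{(x-i)\sin(x/2)}{x(x-2\pi)}.$$
Then $\Lambda\ln|Cf|^2=1-2\pi\mu-2/(1+x^2)$, while $|Cf|^2\le2/(1+x^2)$ for small $C$. Thus $\ln|Cf|^2$ is a subsolution, and a solution exists.

The ordinary density cannot replace $d(X)$ in (B). For instance, the integers in the intervals $[2^k,2^k(1+k^{-1/2})]$, $k\ge2$, have asymptotic density zero. These intervals form a long family, so $d(X)\ge1$, and such holes expel the fluid from the entire line.

So far we have worked at a fixed time. Let us now see how the configurations move.

**(C)** *The configurations in (A) correspond bijectively to the choices of real $a_1,\dots,a_N$ and $v_1<\dots<v_N$ with $s(1-v_j^2)>0$. Each evolves under (4), for all times, through configurations of the same kind. The points $X_j(t)$ are the eigenvalues of the matrix*
$$M_{jj}=a_j+v_jt-\frac{2iv_j}{1-v_j^2},\qquad M_{jk}=\frac{2i}{v_j-v_k}\quad(j\ne k).\tag{14}$$
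*The zeros of $Q$ are the eigenvalues of the same matrix with $2iv_j$ replaced by $2is$ on the diagonal.*

The proof uses the rank-one commutator algebra of the Calogero system [19]. By the Hermite–Biehler theorem, $A=(Q+Q^\#)/2$ has $N$ simple real zeros $\xi_k$, and we can write
$$Q=A(1+im_0),\qquad P=A(1+ism_1),\qquad m_0=\beta^\dagger R\beta,\qquad m_1=\beta^\dagger R\gamma .$$
Here $R=(x-G)^{-1}$, $G={\rm diag}(\xi_k)$, $\beta_k>0$ and $\gamma\in\mathbb C^N$. Equation (12) becomes
$$|1+ism_1|^2=1+m_0^2+2sm_0' .\tag{15}$$
We claim that (15) holds if and only if there is a Hermitian matrix $V$ with
$$V\beta=\gamma,\qquad i[V,G]=2-s(\beta\beta^\dagger-\gamma\gamma^\dagger).\tag{16}$$

Given (16), multiply by $\beta^\dagger R$ on the left and $R\beta$ on the right, and use $R[V,G]R=[V,R]$. The result is (15). Conversely, the double poles of (15) give $\beta_k^2-|\gamma_k|^2=2s$, which is the diagonal part of the commutator relation. Its off-diagonal part fixes
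$$V_{kj}=is\,\frac{\gamma_k\bar\gamma_j-\beta_k\beta_j}{\xi_k-\xi_j}.$$
The simple poles of (15) give ${\rm Im}\sum_{j\ne k}V_{kj}\beta_j={\rm Im}\,\gamma_k$. Hence the entries $V_{kk}$ fixed by $V\beta=\gamma$ are real. This proves the claim and shows that $V$ is unique.

In an eigenbasis of $V$, with eigenvalues $v_j$, Eq. (16) reads
$$s|\beta_j|^2(1-v_j^2)=2,\qquad i(v_j-v_k)G_{jk}=-s\beta_j\bar\beta_k(1-v_jv_k)\quad(j\neq k).$$
So the $v_j$ are distinct and $s(1-v_j^2)>0$. After choosing $\beta_j>0$, the only other parameters are $a_j=G_{jj}$. We have
$$P=\det(x-G+isV\beta\beta^\dagger),\qquad Q=\det(x-Z),\qquad Z=G-i\beta\beta^\dagger,$$
and diagonal conjugations turn these matrices into those stated in (C) at $t=0$.

Conversely, any admissible $(a,v)$ gives (16), and hence (15). The eigenvalues of $Z$ lie in the closed lower half-plane. A real one, $\xi$, would require a vector $e\ne0$ with $Ge=\xi e$ and $\beta^\dagger e=0$. With $\kappa=\gamma^\dagger e$, Eq. (16) then gives $2|e|^2+s|\kappa|^2=0$, so $s=-1$ and $\kappa\neq0$. Applying (16) to $e$ and multiplying by $\beta^\dagger R$, we find
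$$\kappa(1-im_1)=(x-\xi)\,\beta^\dagger RVe .$$
The right-hand side is bounded as $x\to\xi$. For $s=-1$, Eq. (15) gives $|1-im_1|^2\ge1+m_0^2$. So $m_0$ has no pole at $\xi$, which means that $\beta$ is orthogonal to the whole $\xi$-eigenspace of $G$. The right-hand side then tends to zero, while the left has modulus at least $|\kappa|$, a contradiction.

Thus $Q\in\mathcal Q$, and $\beta$ is cyclic for $G$. The triple $(G,V,\beta)$ is therefore, up to unitary equivalence, the one constructed above from $(P,Q)$. This establishes the bijection.

The substitution $G\to G+tV$ preserves (16). To check that it solves (4), put $S=(x-Z)^{-1}$ and $\beta_\pm=(V\pm s)\beta$. Then
$$\psi:=P/Q=1+is\,\beta^\dagger S\beta_-,\qquad i[V,S]=S(2+s\beta_-\beta_+^\dagger)S .$$
The trace of the second relation gives $(\ln Q)''=\frac s2\beta_+^\dagger S^2\beta_-$. In $\psi_t=is\beta^\dagger SVS\beta_-$ we commute $V$ to the left and use $\beta^\dagger V=\beta_+^\dagger-s\beta^\dagger$. This yields
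$$\psi_t=i\psi''+s\psi'+2i(\ln Q)''\psi .\tag{17}$$

Now $\varphi=\psi e^{i\chi}$, where $\chi=\arg Q$ and $\chi'=s(n-1)/2$. Computing $n_t$ from (17) and integrating from infinity gives
$$\chi_t=-s\,{\rm Im}(\bar\psi\psi')-\tfrac12n(n-1).$$
Using also $2(\ln|Q|)''=-s\Lambda n$, we obtain
$$e^{-i\chi}(\varphi_t-i\varphi'')=s\big[n\psi'-\tfrac12n'\psi-i\,{\rm Im}(\bar\psi\psi')\psi\big]-i\big[s\Lambda n+\tfrac14(n^2-1)\big]\psi .$$
The first bracket vanishes identically, which proves (4) and completes (C).

We can now finish the proof of (B). Let $\varphi_N(x,t)$ be the solution issuing from the first $N$ holes, with $\varphi_N(x_0,0)>0$ at a fixed point $x_0\notin X$. The bound (13) holds at every time. So all $x$-derivatives of $\varphi_N$ are bounded uniformly in $N$, $x$ and $t$, and by (4) so are their time derivatives.

A subsequence therefore converges locally uniformly, together with its $x$-derivatives. The term $\Lambda n$ passes to the limit by dominated convergence, because the kernel of $\Lambda$ decays like $x^{-2}$. The limit solves (4) for all $t$. Its initial density is $n_\infty$, and its initial phase gradient is $\sum_j{\rm Im}\,(x-X_j)^{-1}$.

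Let us finally compute the energy of a finite configuration. By (3) and (5), $\mathcal E=\int|P'/Q|^2dx$. For $Z_P=G-isV\beta\beta^\dagger$, Eq. (16) gives $i[V,Z_P]=2-s(1-V^2)\beta\beta^\dagger$. Take the trace against $(x-Z_P)^{-1}$ and use $P\beta^\dagger(x-Z_P)^{-1}=Q\beta^\dagger S$. We get
$$P'/Q=\tfrac s2\,\beta^\dagger S(1-V^2)\beta .$$
For every vector $e$ we have $\frac d{dr}|e^{-iZr}e|^2=-2|\beta^\dagger e^{-iZr}e|^2$, so Plancherel's theorem gives $\int|\beta^\dagger Se|^2dx=\pi|e|^2$. Hence $\mathcal E=\frac\pi2\sum_j|1-v_j^2|$. In the original units, the energy and the net particle number are
$$E=\frac{\lambda-1}{\lambda}\sum_{j=1}^N\frac{(cv_j)^2-c^2}2,\qquad\Delta N=N\,\frac{\lambda-1}\lambda .\tag{18}$$

For $N=1$ we recover the holes and lumps of [2,3], with $b=2/|1-v^2|$ and ${\rm Im}X=-2v/(1-v^2)$. The moving solitons thus solve the same Bogomol'nyi equation as the static one, with the source displaced from the real axis.

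For $N\ge2$ and real $X_j$, the fluid is instantaneously at rest but not static, since the $v_j$ are distinct. For example, two holes placed at $\pm h$ separate with asymptotic velocities $\pm v$, where $v\in(0,1)$ is the unique root of
$$h^2=\frac1{v^2}-\frac{4v^2}{(1-v^2)^2}.$$

We conclude that the complex hole positions are global coordinates on the multi-soliton states. For $\lambda<1$ they can also be prescribed in infinite number, and the threshold is the Beurling–Malliavin density $\lambda\rho_0/(1-\lambda)$. All these statements concern the classical collective field. We have not addressed infinitely many lumps, uniqueness at the critical density, or uniqueness of the time evolution of the infinite configurations.
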